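\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,dsfont,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\QCX}{\mathcal H^{\rm QCX}}
\newcommand{\id}{\mathds 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\osc}{osc}

\title{Probabilistic risk aversion:\\ stability and outcome-dependent distortions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Probabilistic risk aversion is quasi-convexity in mixtures of distributions. Wang and Wu showed that a generalized rank-dependent function has this property exactly when its distortion function is convex or is that of a scaled quantile-spread mixture. We strengthen their theorem in two ways. First, it is stable. If mixing lotteries on three fixed outcomes never gains more than $\varepsilon$, then the distortion function is uniformly within $O(\varepsilon)$ of one of the two classes. No regularity is assumed, and the dependence on $\varepsilon$ and on the outcomes is optimal up to an absolute constant. Second, we let the distortion vary with the outcome and characterize probabilistic risk aversion for all rank-additive functions that are continuous in outcomes. Neither monotonicity nor continuity in probabilities is required. This class contains cumulative prospect theory and $\Lambda$-quantiles. Its monotone quasi-convex members are of quantile type below a threshold outcome and convex above it.
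\end{abstract}

\section{Introduction}

Many models of choice under risk evaluate a lottery by distorting its tail probabilities and adding the results over outcome levels. Rank-dependent utility (\cite{Q82}) and dual utility (\cite{Y87}) use one distortion function at all levels. Cumulative prospect theory (\cite{TK92}) uses one for gains and another for losses. The models of \cite{GJ88}, \cite{S89} and \cite{CE89} allow a different distortion at every level.

A decision maker is \emph{probabilistically risk averse} (\cite{W94}) if a random draw between two lotteries is never strictly preferred to both of them. Mathematically, this is quasi-convexity in mixtures. The property is also useful in statistics: \cite{FGW26} show that it decides which monotone, weakly continuous risk functionals can be used in conformal risk control.

For strictly increasing distortions, the link between probabilistic risk aversion and convexity of the distortion was established by \cite{W94} and \cite{WY21}; the latter paper also treats prospect theory. \cite{PA20} studied the stronger property of betweenness in cumulative prospect theory. The closest work to ours is \cite{WW25}, who allowed any distortion of bounded variation and found exactly one nonconvex family, the scaled quantile-spread mixtures.

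Two questions are left by that result. The first is whether it survives small errors. Its proof uses derivatives at a kink and gives no information about a functional that is only nearly quasi-convex. The second is what happens when the distortion depends on the outcome. New examples must then appear, because the $\Lambda$-quantiles of \cite{FMP14} are quasi-convex in mixtures; see also \cite{BP22}. This paper answers both questions.

Section \ref{sec:pre} contains the definitions. In Section \ref{sec:stab}, we show that the largest gain from mixing is comparable to the distance from the distortion function to the class of Wang and Wu (Theorem \ref{th:stab}). Their theorem is the case of zero gain. Section \ref{sec:ra} treats outcome-dependent distortions. We first state the characterization for monotone functionals (Theorem \ref{th:mon}) and for cumulative prospect theory (Corollary \ref{co:cpt}), and then the general one (Theorem \ref{th:main}). Example \ref{ex:log} shows that continuity in outcomes cannot be dropped. The proofs, in Section \ref{sec:proof}, rest on an approximate version of an inequality of \cite{DK82}. Section \ref{sec:con} concludes.

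\section{Preliminaries}\label{sec:pre}

\subsection{Quasi-convexity and the mixture premium}

Let $\M_s$ be the set of finitely supported distributions on $\R$, and let $\delta_x$ be the point-mass at $x$. For $F\in\M_s$, write $S_F(x)=F((x,\infty))$, and let $Q_0(F)$ and $Q_1(F)$ be the smallest and largest points of the support. ``Increasing'' and ``decreasing'' are meant weakly, and $\osc f=\sup f-\inf f$.

A real function $\Phi$ on a convex set is \emph{$\varepsilon$-quasi-convex} if
$$\Phi(\lambda z+(1-\lambda)z')\le\max\{\Phi(z),\Phi(z')\}+\varepsilon\quad\text{for all }z,z'\text{ and }\lambda\in[0,1].$$
For a functional $V$ on a convex set $\M$ of distributions, the smallest such $\varepsilon\in[0,\infty]$ is its \emph{mixture premium} $\Delta(V;\M)$. As in \cite{WW25}, $V$ is \emph{p-quasi-convex} if $\Delta(V;\M)=0$, and \emph{p-convex} if it is convex in mixtures.

\subsection{Generalized rank-dependent functions}

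Let $\HH$ be the set of all functions $h:[0,1]\to\R$ with $h(0)=0$. For $h\in\HH$ and $v:\R\to\R$, the \emph{generalized rank-dependent function} is
$$R_{h,v}(F)=\int_0^\infty h(F(v>t))\dd t+\int_{-\infty}^0\big(h(F(v>t))-h(1)\big)\dd t,\qquad F\in\M_s.$$
The integrands are step functions, so no regularity of $h$ is needed.

Let $\HH^{\rm QSM}$ consist of those $h\in\HH$ for which there are $\alpha\in[0,1]$ and $c_-,c_+\in\R$ such that
$$h=c_-\text{ on }(0,\alpha),\qquad h=c_+\text{ on }(\alpha,1),\qquad h(0)\ge c_-,\qquad h(1)\ge c_+,$$
and $h(\alpha)$ lies between $c_-$ and $c_+$. These are the distortions of the \emph{scaled quantile-spread mixtures}. Let $\QCX$ be the union of $\HH^{\rm QSM}$ and the convex members of $\HH$.

Theorem 2 of \cite{WW25} says the following. Suppose that $h$ has bounded variation and that $\M$ is a convex set of compactly supported distributions containing three point-masses with distinct values of $v$. Then $R_{h,v}$ is p-quasi-convex on $\M$ if and only if $h\in\QCX$. We use only the ``if'' part, which holds for every $v$.

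\subsection{Rank-additive functions}

Let $U:\R\times[0,1]\to\R$ be continuous in $x$ for each $p$ and bounded in $p$ for each $x$, with $U(x,0)=0$. For $x\le y$, put $h_{x,y}=U(y,\cdot)-U(x,\cdot)$. If $x_0<\dots<x_n$ is a grid containing the support of $F\in\M_s$, set
\begin{equation}\label{eq:V}
V(F)=U(x_0,1)+\sum_{i=1}^n h_{x_{i-1},x_i}(S_F(x_{i-1})).
\end{equation}
The value does not depend on the grid, since $h_{x,y}+h_{y,z}=h_{x,z}$. We call $V$ a \emph{rank-additive function}, and $h_{x,y}$ the \emph{distortion of the cell} $[x,y]$. Cell distortions are determined by two-point lotteries:
\begin{equation}\label{eq:two}
h_{x,y}(p)=V(p\delta_y+(1-p)\delta_x)-V(\delta_x).
\end{equation}
Hence $V$ is monotone in first-order stochastic dominance if and only if all $h_{x,y}$ are increasing, and it is p-convex if and only if all $h_{x,y}$ are convex.

Formula \eqref{eq:V} is the functional form of \cite{GJ88} and \cite{S89}, without monotonicity or continuity in probabilities. If $v$ is continuous and increasing and $h$ is bounded, then $U(x,p)=v(x)h(p)$ gives $R_{h,v}$. For increasing $\Lambda:\R\to(0,1)$, the \emph{$\Lambda$-quantile}
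$$Q_\Lambda(F)=\sup\{x:S_F(x)>\Lambda(x)\}$$
is rank-additive, with $h_{x,y}(p)=\int_x^y\id_{\{p>\Lambda(t)\}}\dd t$.

Changing the sign of all outcomes turns $V$ into a rank-additive function with cell distortions $p\mapsto h_{-y,-x}(1-p)-h_{-y,-x}(1)$. This \emph{reflection} preserves p-quasi-convexity.

\section{Stability for generalized rank-dependent functions}\label{sec:stab}

We measure the distance from $h\in\HH$ to the class of Wang and Wu by
$$d(h)=\inf\{\osc(h-k):k\in\QCX\}.$$
This lies between the uniform distance and twice the uniform distance.

\begin{theorem}\label{th:stab}
Let $h\in\HH$ and $v:\R\to\R$. Let $\M\subseteq\M_s$ be convex and contain $\delta_x,\delta_y,\delta_z$, where $a=v(x)-v(y)>0$ and $b=v(y)-v(z)>0$. Then
\begin{equation}\label{eq:low}
\Delta(R_{h,v};\M)\ge\frac{\min\{a,b\}}{206}\,d(h).
\end{equation}
If the values of $v$ at all outcomes used in $\M$ lie in an interval of length $D<\infty$, then also
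\begin{equation}\label{eq:up}
\Delta(R_{h,v};\M)\le D\,d(h).
\end{equation}
For $h$ of bounded variation and measurable $v$, the same holds with compactly supported distributions in place of $\M_s$.
\end{theorem}

Both sides of \eqref{eq:low} are positively homogeneous in $h$, so the linear rate is optimal. To examine the other factors, let $\M$ consist of the lotteries on $\{x,y,z\}$. For $h=\id_{(0,1)}$, the premium is $a+b=D$ and equality holds in \eqref{eq:up}. For $h(p)=\min\{2p,1\}$, we have $d(h)>0$ and the premium is at most $\min\{a,b\}$. Indeed, up to a constant, $R_{h,v}$ is then a sum of two quasi-convex terms with oscillations $a$ and $b$. Thus the factor in \eqref{eq:low} has the right order for all $a,b$. We have not optimized the number $206$.

\begin{corollary}\label{co:exact}
Let $\M$ and $v$ be as in Theorem \ref{th:stab}. For every $h\in\HH$, the function $R_{h,v}$ is p-quasi-convex on $\M$ if and only if $h\in\QCX$.
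\end{corollary}

Theorem \ref{th:stab} also shows that three outcomes control all others. Suppose that the premium on $\{x,y,z\}$ is $\varepsilon$. Then the premium on any set of outcomes with utility range $D$ is at most $206D\varepsilon/\min\{a,b\}$. By the proof of \eqref{eq:up}, this bound holds for mixtures of any number of lotteries.

\section{P-quasi-convexity of rank-additive functions}\label{sec:ra}

\subsection{Monotone functions and cumulative prospect theory}

We begin with the monotone case, which covers the usual preference models and has a short answer.

\begin{theorem}\label{th:mon}
A monotone rank-additive function is p-quasi-convex on $\M_s$ if and only if there are $\zeta\in[-\infty,\infty]$ and an increasing $\Lambda:\R\to[0,1]$ such that, for all $x<y$:
\begin{itemize}
\item[\rm(M1)] $h_{x,y}=0$ on $[0,\Lambda(x))$;
\item[\rm(M2)] if $y<\zeta$, then $h_{x,y}$ is constant on $(\Lambda(y),1)$;
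\item[\rm(M3)] if $x\ge\zeta$, then $h_{x,y}$ is convex on $[0,1]$.
\end{itemize}
\end{theorem}

Below $\zeta$, the functional responds only to the worst outcome and to the place where $S_F$ crosses $\Lambda$. Above $\zeta$, it is convex. The two alternatives for a single distortion correspond to $\zeta=-\infty$ and to $\zeta=\infty$ with constant $\Lambda$. An intermediate example is
$$V(F)=\min\{Q_\Lambda(F),\zeta\}+\int_\zeta^\infty\big(S_F(t)-\Lambda(\zeta)\big)_+\dd t,$$
which satisfies (M1)--(M3) with the curve $x\mapsto\Lambda(\min\{x,\zeta\})$.

If all cell distortions are strictly increasing, then (M1) forces $\Lambda=0$ and (M2) forces $\zeta=-\infty$. This extends the equivalence in \cite{W94} to the whole class.

\begin{corollary}
A rank-additive function that is strictly increasing in first-order stochastic dominance is p-quasi-convex if and only if it is p-convex.
\end{corollary}

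Next, let $h_+,h_-\in\HH$ be increasing with $h_\pm(1)=1$. Cumulative prospect theory evaluates $F$ by
$$C(F)=\int_0^\infty h_+(F(v>t))\dd t+\int_{-\infty}^0\big(h_-(F(v>t))-1\big)\dd t.$$
The usual weighting function for losses is $p\mapsto1-h_-(1-p)$. For this model five outcomes suffice, and $v$ need not be continuous.

\begin{corollary}\label{co:cpt}
Let $\M\subseteq\M_s$ be convex and contain five point-masses with distinct values of $v$: two negative, one zero and two positive. Then $C$ is p-quasi-convex on $\M$ if and only if one of the following holds.
\begin{itemize}
\item[\rm(i)] Both $h_-$ and $h_+$ are convex.
\item[\rm(ii)] $h_+\in\QCX$, and there is $\alpha\in[0,1)$ such that $h_-=h_+=0$ on $[0,\alpha)$ and $h_-$ is constant on $(\alpha,1)$.
\end{itemize}
\end{corollary}

Thus a quantile rule for losses can be combined with a continuous convex distortion for gains, while the opposite combination is impossible. Some richness of the outcomes is needed for these conclusions.

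\begin{example}\label{ex:log}
Take $v(x)=x$, $h_+(p)=\log_2(1+p)$ and $h_-(p)=1-\log_2(2-p)$. For lotteries on $[-1,0]\cup\{1\}$,
$$2^{C(F)}=\frac{1+S_F(0)}{\exp\int_{-1}^0\log(2-S_F(t))\dd t}.$$
The numerator is affine in $F$. The denominator is a geometric mean, hence concave and positive. So $C$ is p-quasi-convex on this domain although $h_+$ is strictly concave, and one gain is not enough in Corollary \ref{co:cpt}.

Now apply $C$ to the sign of the outcome. This gives a monotone p-quasi-convex functional on $\M_s$ of the form \eqref{eq:V}, with $U$ discontinuous in $x$, $h_{-1,0}=h_-$ and $h_{0,1}=h_+$. Here (M1) would give $\Lambda(0)=0$, (M2) would give $\zeta\le0$, and (M3) would make $h_+$ convex. Hence Theorem \ref{th:mon} is false without continuity in outcomes.
\end{example}

\subsection{The general characterization}

Without monotonicity, the quantile part may first decrease and then increase, and there may be a convex part at each end. We call a rank-additive function \emph{spliced} if there are $-\infty\le\xi\le\tau\le\zeta\le\infty$ and an increasing $\Lambda:\R\to[0,1]$ such that, for all $x<y$:
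\begin{itemize}
\item[(S1)] on $(0,1)$, $h_{x,y}$ is decreasing if $y\le\tau$ and increasing if $x\ge\tau$;
\item[(S2)] $h_{x,y}$ is constant on $(0,\Lambda(x))$ if $x>\xi$, and constant on $(\Lambda(y),1)$ if $y<\zeta$;
\item[(S3)] $h_{x,y}$ is convex on $(0,1)$ if $y\le\xi$ or $x\ge\zeta$;
\item[(S4)] if $x<\tau<y$ and $\alpha=\Lambda(\tau)\in(0,1)$, then $h_{x,y}(\alpha)\le\max\{h_{x,y}(\alpha-),h_{x,y}(\alpha+)\}$.
\end{itemize}
For instance, $|Q_\Lambda-\tau|$ is spliced for $\tau\in\R$. Condition (S4) is not redundant. If $m^-$ and $m^+$ denote the left and right medians, then $(-m^-)_++(m^+)_+$ satisfies (S1)--(S3), but it equals $1$ at $\delta_{-1}$ and $\delta_1$ and equals $2$ at their even mixture.

If $V$ is spliced, or if all its cell distortions are convex on $(0,1)$, then the limits $h_{x,y}(0+)$ and $h_{x,y}(1-)$ exist and are finite. The jumps at probabilities $0$ and $1$ are governed by two conditions, which are reflections of each other.
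\begin{itemize}
\item[(E0)] If $r<s$ and $h_{r,s}(0+)>0$, then for all $x<y$ with $x\le r$ and $y\le s$,
$$h_{x,y}(p)\ge h_{x,y}(0+)\quad\text{for }p\in(0,1],$$
with equality when $y\le r$ and $p<1$.
\item[(E1)] If $r<s$ and $h_{r,s}(1-)>h_{r,s}(1)$, then for all $x<y$ with $x\ge r$ and $y\ge s$,
$$h_{x,y}(p)\ge h_{x,y}(1-)\quad\text{for }p\in[0,1),$$
with equality when $x\ge s$ and $p>0$.
\end{itemize}
Both are vacuous when the cell distortions are continuous at $0$ and $1$.

\begin{theorem}\label{th:main}
A rank-additive function $V$ is p-quasi-convex on $\M_s$ if and only if both of the following hold.
\begin{itemize}
\item[\rm(i)] Every $h_{x,y}$ is convex on $(0,1)$, or $V$ is spliced.
\item[\rm(ii)] $V$ satisfies {\rm(E0)} and {\rm(E1)}.
\end{itemize}
\end{theorem}

\section{Proofs of Sections \ref{sec:stab} and \ref{sec:ra}}\label{sec:proof}

\subsection{An approximate Debreu--Koopmans inequality}

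Let $M_\theta(s,t;\lambda)=\theta^{-1}\log(\lambda e^{\theta s}+(1-\lambda)e^{\theta t})$ for $\theta\ne0$, and let $M_0(s,t;\lambda)=\lambda s+(1-\lambda)t$. For a real function $f$ on an interval $I$, define
$$\Gamma_\theta(f;I)=\sup\big\{f(\lambda s+(1-\lambda)t)-M_\theta(f(s),f(t);\lambda):s,t\in I,\ \lambda\in[0,1]\big\}\ge0.$$
Then $\Gamma_0(f;I)=0$ means that $f$ is convex. For $\theta>0$, $\Gamma_\theta(f;I)=0$ means that $e^{\theta f}$ is convex.

For $\varepsilon=0$, part (i) below is the convexity index inequality of \cite{DK82}, in the exponential form of \cite{CL86}. The comparison with logarithms is also due to Debreu and Koopmans.

\begin{lemma}\label{lm:DK}
Let $0\le\varepsilon<\infty$.
\begin{itemize}
\item[\rm(i)] If $f_1(p)+f_2(q)$ is $\varepsilon$-quasi-convex on $I_1\times I_2$, then for every $\theta\in\R$,
$$\min\{\Gamma_\theta(f_1;I_1),\Gamma_{-\theta}(f_2;I_2)\}\le\varepsilon.$$
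\item[\rm(ii)] If $\Gamma_{-\theta}(f;I)\le\varepsilon$ for all $\theta>0$, then $f(m)\le f(s)+\varepsilon$ for every interior point $m$ of $I$ and every $s\in I$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that both quantities exceed $\varepsilon$, and choose witnesses $s_i<t_i$. On $[s_i,t_i]$, let $\psi_i$ interpolate the endpoint values of $f_i$ by $M_\theta$ for $i=1$ and by $M_{-\theta}$ for $i=2$. Then $e_i=f_i-\psi_i$ vanishes at the endpoints, and $\gamma_i=\sup e_i>\varepsilon$. Also $\gamma_i<\infty$, because $f_i$ is $\varepsilon$-quasi-convex. Choose $0<2\eta<\min\{\gamma_1,\gamma_2\}-\varepsilon$ and points $m_i\in(s_i,t_i)$ with $e_i(m_i)>\gamma_i-\eta$.

The function $\psi_1(p)+\psi_2(q)$ is affine if $\theta=0$. Otherwise it is $\theta^{-1}$ times the logarithm of a ratio of positive affine functions. In either case it is constant along a line through $(m_1,m_2)$. This line leaves $[s_1,t_1]\times[s_2,t_2]$ at two points, and at each of them one $e_i$ vanishes. So the value of $f_1+f_2$ at $(m_1,m_2)$ exceeds its value at both points by at least $\min\{\gamma_1,\gamma_2\}-2\eta>\varepsilon$. This is a contradiction.

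(ii) Choose $t\in I$ on the other side of $m$ from $s$. As $\theta\to\infty$, the mean $M_{-\theta}$ tends to the minimum of its two arguments.
\end{proof}

\subsection{Proofs of Theorem \ref{th:stab} and Corollary \ref{co:exact}}

Say that a function has \emph{slope ratio at most $\rho$} on an interval if all its difference quotients there lie in $[\sigma,\rho\sigma]$ for some $\sigma>0$.

\begin{lemma}\label{lm:slope}
Let $\chi$ be convex on $[0,1]$, with $\chi(0)=0<\chi(1/5)$.
\begin{itemize}
\item[\rm(i)] On one of the intervals $[j/5,(j+1)/5]$, $j=1,2,3$, the slope ratio is at most $\chi(1)/(5\chi(1/5))$.
\item[\rm(ii)] On some closed subinterval of $[1/5,4/5]$, $\chi$ increases by at least $\chi(1/5)$ and has slope ratio at most $\min\{2,\chi(1)/(5\chi(1/5))\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\sigma=5\chi(1/5)$ and $\rho=\chi(1)/\sigma\ge1$. Let $\sigma_j$ be the right derivative at $j/5$, so that $\sigma_1\ge\sigma$. If $\sigma_{j+1}>\rho\sigma_j$ for $j=1,2,3$, the arithmetic-geometric mean inequality gives
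$$\rho\sigma=\chi(1)\ge\frac{\sigma+\sigma_1+\dots+\sigma_4}5>\sigma\,\frac{2+\rho+\rho^2+\rho^3}5\ge\sigma\rho^{6/5},$$
which is impossible. This proves (i), and also (ii) when $\rho\le2$.

If $\rho>2$, take consecutive intervals of lengths $2^{-j}/5$, $j\ge0$, starting at $1/5$. The right derivative is bounded on $[1/5,3/5]$, so there is a first interval over which it grows by a factor of at most $2$. If its index is $j$, the slopes there are at least $2^j\sigma$. The increment is therefore at least $\sigma/5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stab}]
If the utilities lie in $[v_0,v_0+D]$, then
$$R_{h,v}(F)=v_0h(1)+\int_{v_0}^{v_0+D}h(F(v>t))\dd t.$$
So $R_{h,v}-R_{k,v}$ has oscillation at most $D\osc(h-k)$. Since $R_{k,v}$ is p-quasi-convex for $k\in\QCX$, we obtain \eqref{eq:up}.

For \eqref{eq:low}, by scaling $v$ and $h$ it suffices to assume that $\min\{a,b\}=1$ and that the premium is at most $1$, and to prove $d(h)\le206$. As in \cite{WW25}, we evaluate $R_{h,v}$ at $p\delta_x+(q-p)\delta_y+(1-q)\delta_z$. This shows that
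$$\pi(p,q)=ah(p)+bh(q),\qquad0\le p\le q\le1,$$
is $1$-quasi-convex. Taking $p=q$, we see that $h$ is $1$-quasi-convex, and in particular bounded above. Oscillation ignores constants, so our approximating functions need not vanish at $0$.

\medskip\noindent\emph{Step 1: two convex pieces.}
Let $\alpha=\sup\{t:\Gamma_0(ah;[0,t])\le1\}$. For $t>\alpha$, Lemma \ref{lm:DK} gives $\Gamma_0(bh;[t,1])\le1$. On each of $[0,\alpha)$ and $(\alpha,1]$, let $g$ be the greatest convex minorant of $h$. In one dimension this is the infimum of the chords, so, as in \cite{HU52},
\begin{equation}\label{eq:g}
0\le h-g\le1/a\ \text{ on }[0,\alpha),\qquad 0\le h-g\le1/b\ \text{ on }(\alpha,1].
\end{equation}
Put $c_-=g(\alpha-)$ and $c_+=g(\alpha+)$, with $c_-=h(0)$ if $\alpha=0$ and $c_+=h(1)$ if $\alpha=1$. These numbers are finite. From now on we use only \eqref{eq:g} and the $1$-quasi-convexity of $\pi$. Both are preserved when we replace $p$ by $1-p$ and exchange $a$ and $b$, so we may argue by symmetry.

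If $0<\alpha<1$, then
\begin{equation}\label{eq:mid}
\min\{c_-,c_+\}-2\le h(\alpha)\le\max\{c_-,c_+\}+2.
\end{equation}
The upper bound follows from \eqref{eq:g} and the $1$-quasi-convexity of $h$. For the lower bound, $(\alpha-u,\alpha+u)$ is the midpoint of $(\alpha-2u,\alpha)$ and $(\alpha,\alpha+2u)$. As $u\downarrow0$, its $\pi$-value exceeds theirs by at least
$$b(c_+-h(\alpha))-1+o(1)\quad\text{and}\quad a(c_--h(\alpha))-1+o(1),$$
respectively. One of the two excesses is at most $1$.

\medskip\noindent\emph{Step 2: a large jump.}
Suppose that $\alpha<1$ and $c_+>c_-+2$. Let $I$ be an interval that is a neighborhood of $\alpha$ in $[0,1]$. Consider triples $s<m<t$ in $I$ with $t>\alpha$ fixed, $m\downarrow\alpha$ and $s\uparrow\alpha$; take $s=0$ if $\alpha=0$. The weight of $t$ in $m$ tends to zero. Thus, for all $\theta$ and $w\in\{a,b\}$,
$$\Gamma_\theta(wh;I)\ge w(c_+-c_--1)>1.$$
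Apply both parts of Lemma \ref{lm:DK} and shrink $I$. We get $h(m)\le h(s)+1$ for $m\in(0,\alpha)$ and $s\in[0,\alpha)$, and likewise to the right of $\alpha$.

Letting $s$ or $m$ tend to $\alpha$ gives $h\le c_-+2$ on $(0,\alpha)$ and $h\ge c_--1$ on $[0,\alpha)$. The corresponding bounds with $c_+$ hold on the right. Together with \eqref{eq:mid}, they put $h$ uniformly within $2$ of a member of $\HH^{\rm QSM}$ plus a constant. Hence $d(h)\le4$.

If $\alpha=0$ and $c_+\le c_-+2$, extend $g$ by $g(0)=\max\{h(0),c_+\}$. This function is convex, and $d(h)\le3$. By symmetry, it remains to consider
$$0<\alpha<1,\qquad|c_+-c_-|\le2.$$

\medskip\noindent\emph{Step 3: reduction to a bound on the kink.}
Put $A(u)=c_--g(\alpha-u)$ and $B(u)=g(\alpha+u)-c_+$, with $A(0)=B(0)=0$. Then $A$ is concave and $B$ is convex. We will show that
\begin{equation}\label{eq:kink}
A(r)-B(r)\le200\qquad\text{for }0<r<\min\{\alpha,1-\alpha\}.
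\end{equation}

Assume this, and define $k$ on $(0,1)$ by $k(\alpha-u)=-A(u)$ and $k(\alpha+u)=B(u)$. It is convex on each side of $\alpha$. If $k$ rises above its chord on $[\alpha-u,\alpha+u']$, the largest excess is therefore at $\alpha$. With $r=\min\{u,u'\}$, that excess is
$$\frac{uu'}{u+u'}\left(\frac{A(u)}u-\frac{B(u')}{u'}\right)\le\frac{uu'}{u+u'}\,\frac{A(r)-B(r)}r\le200.$$
So the greatest convex minorant $k^*$ of $k$ satisfies $0\le k-k^*\le200$. Setting $k^*(0)=h(0)-c_-$ and $k^*(1)=h(1)-c_+$ keeps it convex, because $h(0)\ge g(0+)$ and $h(1)\ge g(1-)$. By \eqref{eq:g} and \eqref{eq:mid}, $h-k^*$ takes values between $\min\{c_-,c_+\}-2$ and $\max\{c_-,c_+\}+202$. Thus $d(h)\le206$.

\medskip\noindent\emph{Step 4: a test.}
Let $0<u<\alpha$, $0<u'<1-\alpha$ and $Y>0$. Let $J=[j_0,j_1]$ lie in $(0,\alpha-u]$ or in $[\alpha+u',1)$. Put $(w,w')=(b,a)$ in the first case and $(w,w')=(a,b)$ in the second. Suppose that $w\le b$, that $g$ has slope ratio at most $u'/u$ on $J$, and that $w'g$ increases by at least $2Y$ over $J$. We claim that we cannot have both
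\begin{equation}\label{eq:test}
wB(u')<Y-3\quad\text{and}\quad A(u)>Y+5.
\end{equation}

Choose $j\in J$ with $w'(g(j)-g(j_0))=Y$, and put $j'=j+(j-j_0)u/u'$. The slope bound gives $j'\in J$ and $w'(g(j')-g(j))\le Y$. The pair $(j,\alpha)$ lies on the segment from $(j_0,\alpha+u')$ to $(j',\alpha-u)$. Increase $\alpha-u$ slightly, so that the intermediate point becomes $(j,m)$ with $m>\alpha$.

On this segment, $w'h(p)+wh(q)$ is $\pi$, possibly with its arguments exchanged. By \eqref{eq:g}, as $m\downarrow\alpha$, the value at $(j,m)$ exceeds the values at the two ends by at least
$$(Y-1)-(wB(u')+1)+o(1)\quad\text{and}\quad w(A(u)-3)-(Y+1)+o(1).$$
Under \eqref{eq:test}, both eventually exceed $1$. This proves the claim.

\medskip\noindent\emph{Step 5: proof of \eqref{eq:kink}.}
Suppose that $A(r)-B(r)=2\gamma$ with $\gamma>100$. The symmetry in Step 1 replaces $(A,B)$ by $(-B,-A)$, so we may assume $L:=A(r)\ge\gamma$. Then $B(r)=L-2\gamma$. Set $u'=r/10$.

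\emph{Case 1: $bB(u')\le(L-\gamma)/10$.} The function $\chi(t)=\min\{u:A(u)=tL\}$ is convex on $[0,1]$, and $\chi(1)\le r$. Put $u=\chi(1/5)/2$. Map the interval in Lemma \ref{lm:slope}(i) by $t\mapsto\alpha-\chi(t)$. We obtain $J\subseteq(0,\alpha-u]$ on which $g$ increases by $L/5$ and has slope ratio at most $r/(5\chi(1/5))=u'/u$. Step 4 applies with $Y=(L-\gamma/2)/10$. However,
$$bB(u')\le Y-\gamma/20,\qquad A(u)\ge L/10=Y+\gamma/20,$$
so \eqref{eq:test} holds, a contradiction.

\emph{Case 2: $bB(u')>(L-\gamma)/10$.} Now $0<B(u')\le(L-2\gamma)/10$. Hence $b>1$ and $a=1$. Let $\chi(t)=B(rt)$, and put
$$\rho=\min\left\{2,\frac{\chi(1)}{5\chi(1/5)}\right\},\qquad u=\frac{u'}\rho,\qquad Y=\frac{L-\gamma}{10\rho}.$$
Lemma \ref{lm:slope}(ii) gives $J\subseteq[\alpha+u',1)$ with slope ratio at most $\rho=u'/u$. Over $J$, the function $bg$ increases by at least $b\chi(1/5)\ge2bB(u')>2Y$. So Step 4 applies, with $w=1$. However,
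$$B(u')\le\frac{\chi(1/5)}2\le\frac{L-2\gamma}{10\rho}\le Y-\frac\gamma{20},\qquad A(u)\ge\frac L{10\rho}\ge Y+\frac\gamma{20}.$$
Again \eqref{eq:test} holds. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:exact}]
It suffices to check that $\QCX$ is closed under uniform limits. This is clear for convex functions. For a convergent sequence in $\HH^{\rm QSM}$, choose the parameters $c_\pm$ among the values of the functions and pass to a subsequence along which they converge. If one value of $\alpha$ occurs infinitely often, the defining conditions pass to the limit. Otherwise, comparing terms with different jump locations shows that $c_+-c_-\to0$. The limit is then constant on $(0,1)$ and no smaller at the endpoints, hence convex.
\end{proof}

\subsection{Necessity in Theorem \ref{th:main}}

Let $V$ be p-quasi-convex. By \eqref{eq:two}, every $h_{x,y}$ is quasi-convex. For $x<x'\le y<y'$ and $m\in[0,1]$, consider lotteries on these outcomes with $S_F=m$ on $[x',y)$. They show that
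\begin{equation}\label{eq:pair}
h_{x,x'}(p)+h_{y,y'}(q)\ \text{ is quasi-convex on }[m,1]\times[0,m].
\end{equation}

Call a point of $\R\times(0,1)$ \emph{flat} if it has an open rectangular neighborhood $O\times I$ such that $h_{x,y}$ is constant on $I$ for all $x<y$ in $O$. Define \emph{convex} points in the same way, and let $N$ be the set of points that are not convex.

By compactness and additivity, if $[x,y]\times\{p\}$ consists of flat (convex) points, then $h_{x,y}$ is constant (convex) near $p$. Continuity in outcomes then gives the following fact.
\begin{itemize}
\item[(L)] If $I$ is an open interval and $(x,y)\times I$ consists of flat (convex) points, then $h_{x,y}$ is constant (convex) on $I$.
\end{itemize}

Two points are \emph{rivals} if one has a strictly smaller outcome and a strictly larger probability than the other. The next lemma rules out the compensation seen in Example \ref{ex:log}. It is a rank-ordered relative of the result of \cite{M97} that a separable quasi-concave utility on an atomless space is concave.

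\begin{lemma}\label{lm:rival}
Every rival of a point of $N$ is flat.
\end{lemma}

\begin{proof}
By \eqref{eq:pair} and Lemma \ref{lm:DK} with $\theta=\varepsilon=0$, two points of $N$ are never rivals. So the convex hulls of the sections $N_p=\{x:(x,p)\in N\}$ have disjoint interiors. For all but countably many $p$, the set $N_p$ therefore has at most one element.

Suppose that $z\in N$ has a rival $z'$ that is not flat. Take open rectangles $O\times I\ni z$ and $O'\times I'\ni z'$ with $O\cap O'=I\cap I'=\emptyset$. Some cell in $O'$ has a distortion that is nonconstant on $I'$. By both parts of Lemma \ref{lm:DK}, there is one $\theta>0$ such that $\exp(\theta h_{x,y})$ is convex on $I$ for all $x<y$ in $O$.

For such a function $k=h_{x,y}$, let $c$ be the right derivative of $e^{\theta(k-k(p))}$ at $p\in I$. The supporting line at $p$ gives
\begin{equation}\label{eq:semi}
k(p+t)+k(p-t)-2k(p)\ge\theta^{-1}\log(1-c^2t^2)
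\end{equation}
for small $t$. Since $c$ is locally bounded in $p$, the continuous function $k$ is locally a convex function minus a quadratic. Its distributional second derivative is thus a measure with nonnegative singular part. To prove that $k$ is convex, it suffices to show that its lower symmetric second derivative is nonnegative almost everywhere.

Fix $p\in I$ and $x_0\in[x,y]$ such that $N_p\cap[x,y]\subseteq\{x_0\}$. This is possible for all but countably many $p$. Put $x_\eta=\max\{x,x_0-\eta\}$ and $y_\eta=\min\{y,x_0+\eta\}$, and write
$$k=h_{x,x_\eta}+h_{x_\eta,y_\eta}+h_{y_\eta,y}.$$
The outer terms are convex near $p$. As $\eta\downarrow0$, the convex functions $\exp(\theta h_{x_\eta,y_\eta})$ tend pointwise to $1$ on $I$, so their right derivatives at $p$ tend to $0$. Apply \eqref{eq:semi} to the middle term. The lower symmetric second derivative of $k$ at $p$ is at least $-c_\eta^2/\theta$, where $c_\eta\to0$, and so it is nonnegative.

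Thus every cell in $O$ has a convex distortion on $I$. This contradicts $z\in N$.
\end{proof}

If $N$ is empty, (L) shows that all $h_{x,y}$ are convex on $(0,1)$. The other case is as follows.

\begin{lemma}
If $N$ is nonempty, then $V$ is spliced.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:rival} and (L), for each $(t,p)\in N$,
\begin{equation}\label{eq:flat}
h_{x,y}\text{ is constant on }(0,p)\text{ if }x\ge t,\text{ and on }(p,1)\text{ if }y\le t.
\end{equation}
Let $T$ be the projection of $N$ on the outcome axis, and put $\xi=\inf T$ and $\zeta=\sup T$. Define
$$\Lambda(x)=\begin{cases}\inf\{p:(t,p)\in N\text{ for some }t\},&x\le\xi,\\ \sup\{p:(t,p)\in N\text{ for some }t\le x\},&x>\xi.\end{cases}$$
This function is increasing. Since $N$ contains no rivals, $0<\Lambda<1$ on $(\xi,\zeta)$.

\medskip\noindent\emph{Step 1: (S2) and (S3).}
Condition (S3) follows from (L). The first half of (S2) follows from \eqref{eq:flat}, as does the second half when $y\le\xi$. Let $\xi<y<\zeta$, and put $y_0=\sup(T\cap(-\infty,y])$. If $x<y_0$, then \eqref{eq:flat} and continuity in outcomes show that $h_{x,y_0}$ is constant on $(\Lambda(y),1)$. The remaining function $h_{\max\{x,y_0\},y}$ is convex on $(0,1)$ by (L). It is constant near $0$ and near $1$ by \eqref{eq:flat}, and hence constant on $(0,1)$. This proves (S2).

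\medskip\noindent\emph{Step 2: the choice of $\tau$.}
On $(\xi,\zeta)$, define $u$ up to a constant by $u(y)-u(x)=h_{x,y}(1-)-h_{x,y}(0+)$. Let $\xi<x<m<y<\zeta$ and let $\eta>0$ be small. By \eqref{eq:V}, the function
$$q\mapsto h_{x,m}(q+\eta)+h_{m,y}(q-\eta)-h_{x,y}(0+)$$
is quasi-convex. By (S2), its values at $2\eta<\Lambda(m)<1-2\eta$ are $0$, $u(m)-u(x)$ and $u(y)-u(x)$. Hence $u$ is quasi-convex. Choose $\tau\in[\xi,\zeta]$ such that $u$ decreases on $(\xi,\tau)$ and increases on $(\tau,\zeta)$.

\medskip\noindent\emph{Step 3: (S1) and (S4).}
Let $\tau<x<y<\zeta$ and $0<p<q<1$. We show that $h_{x,y}(p)\le h_{x,y}(q)$. Divide $[x,y]$ into finitely many cells on whose interiors $\Lambda-p$ and $\Lambda-q$ have constant signs in $\{-1,0,1\}$. By additivity and continuity, we may assume that the signs are constant on $[x,y]$ itself. If neither is zero, (S2) shows that $h_{x,y}(q)-h_{x,y}(p)$ is $0$ or $u(y)-u(x)\ge0$.

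Otherwise $\Lambda$ equals a constant $\alpha$ on $[x,y]$. The distortion of every subcell is then constant on $(0,\alpha)$ and on $(\alpha,1)$, with the first constant no larger than the second. Quasi-convexity gives $h_{x,y}(\alpha)\le h_{x,y}(\alpha+)$. Suppose that $h_{x,y}(\alpha)<h_{x,y}(\alpha-)$. The map $m\mapsto h_{x,m}(\alpha)-h_{x,m}(\alpha/2)$ is continuous, so we can split the cell at a point $m$ such that both parts satisfy the same strict inequality. Then $h_{x,m}(p')+h_{m,y}(q')$ is larger at $(\alpha+\eta,\alpha-\eta)$ than at both $(\alpha,\alpha-2\eta)$ and $(\alpha+2\eta,\alpha)$. This contradicts \eqref{eq:pair}.

For $x\ge\zeta$, the function $h_{x,y}$ is convex on $(0,1)$ and constant near $0$, so it is increasing there. Additivity and continuity now give the increasing half of (S1). The decreasing half follows from the reflected argument. Finally, (S4) follows from quasi-convexity of $h_{x,y}$.
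\end{proof}

It remains to prove (E0), since (E1) follows by reflection. Suppose that $h_{r,s}(0+)>0$. For $\theta>0$ and $m\in(0,1)$, the function $\exp(\theta h_{r,s})$ is not convex on $[0,m]$. Let $x<y\le r$. Applying Lemma \ref{lm:DK} to \eqref{eq:pair} and letting $m\downarrow0$, we find that $h_{x,y}$ is constant on $(0,1)$ and no smaller at $1$.

Next let $r<t\le s$ and $0<\eta<p\le1$. Put $G=(1-p)\delta_r+(p-\eta)\delta_t+\eta\delta_s$. As $\lambda\downarrow0$,
$$V(\lambda G+(1-\lambda)\delta_r)-V(\delta_r)\to h_{r,s}(0+)>0.$$
P-quasi-convexity therefore gives
$$h_{r,t}(p)+h_{t,s}(\eta)=V(G)-V(\delta_r)\ge h_{r,s}(0+).$$
Letting $\eta\downarrow0$ yields $h_{r,t}(p)\ge h_{r,t}(0+)$. Adding the conclusions on the two sides of $r$ proves (E0).\qed

\subsection{Sufficiency in Theorem \ref{th:main}}

Assume (i) and (ii). We first separate the extreme outcomes, extending an idea in Lemma 1 of \cite{WW25}. Define $f$ and $g$ up to constants by
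$$f(y)-f(x)=h_{x,y}(1)-h_{x,y}(1-),\qquad g(y)-g(x)=h_{x,y}(0+).$$
Let $\bar h_{x,y}=h_{x,y}-h_{x,y}(0+)$ on $(0,1)$, extended to $0$ and $1$ by its limits. Then
$$V=W+f(Q_0)+g(Q_1),\qquad W(F)=W(\delta_{x_0})+\sum_{i=1}^n\bar h_{x_{i-1},x_i}(S_F(x_{i-1})),$$
for any grid containing the support of $F$. Fix $F,G\in\M_s$ and $H=\lambda F+(1-\lambda)G$ with $0<\lambda<1$.

\medskip\noindent\emph{Step 1: $W(H)\le\max\{W(F),W(G)\}$.}
This is clear if all $\bar h_{x,y}$ are convex, so let $V$ be spliced. The sets $A_F=\{S_F>\Lambda\}$ and $A_G=\{S_G>\Lambda\}$ are lower half-lines or empty. Choose a grid containing both supports, the finite endpoints of these sets and of $\{S_F<\Lambda\}$ and $\{S_G<\Lambda\}$, and those of $\xi,\tau,\zeta$ that are finite.

Assign the \emph{term} $\bar h_{x,y}$ to each grid cell right of $\tau$, and the term $\bar h_{x,y}-\bar h_{x,y}(1)$ to each grid cell left of $\tau$. By (S1), all terms are nonnegative. After subtracting a constant, $W=W_-+W_+$ for lotteries on the grid, where $W_-$ and $W_+$ sum the left and right terms.

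We first show that $W_+(H)\le\max\{W_+(F),W_+(G)\}$. For a cell $[x,y]$ right of $\tau$ and $m\in(0,1)$, condition (S2) and continuity in outcomes give two facts:
\begin{itemize}
\item if $m<\Lambda$ on $(x,y)$, the term vanishes on $[0,m]$;
\item if $m>\Lambda$ on $(x,y)$ and $y\le\zeta$, the term is constant on $[m,1]$.
\end{itemize}
We may assume that $A_G\subseteq A_F$. Suppose that $A_G$ contains the interior of a cell right of $\zeta$. Then each cell between $\tau$ and $\zeta$ contributes equally to $F$, $G$ and $H$. The other terms of $W_+$ are convex, and the inequality follows.

Otherwise, each term of $W_+(H)$ is at most the corresponding term of $W_+(F)$. Where $S_G\le S_F$, this follows from monotonicity. Where $S_F<S_H<S_G$, there are two possibilities. If $S_G\le\Lambda$ on the interior of the cell, the first fact applies. If that interior lies in $A_G\subseteq A_F$, the second fact applies. This proves the inequality for $W_+$, and reflection gives it for $W_-$.

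Since $W_\pm\ge0$, we are done unless $W_-(H)>0$ and $W_+(H)>0$. In that case $\tau$ is finite; put $\alpha=\Lambda(\tau)$. A positive right term requires $S_H\ge\alpha$ and $S_H>0$ on its cell. A positive left term requires $S_H\le\alpha$ and $S_H<1$. As $S_H$ decreases, it follows that $0<\alpha<1$ and that all positive terms come from the interval $[l,r)=\{S_H=\alpha\}$, where $l<\tau<r$.

Both $S_F$ and $S_G$ are constant on $[l,r)$, say with values $p\le\alpha\le q$ after relabeling. Let $k$ be the sum of the terms of the cells in $[l,r]$. Then
$$W(H)=k(\alpha),\qquad W(F)\ge k(p),\qquad W(G)\ge k(q).$$
The function $k$ decreases on $[0,\alpha)$ and increases on $(\alpha,1]$. By (S4), $k(\alpha)\le\max\{k(p),k(q)\}$, which completes this step.

\medskip\noindent\emph{Step 2: if $r=Q_1(F)<s=Q_1(G)$ and $g(r)<g(s)$, then $W(F)\le W(G)$.}
By (E0), $\bar h_{x,y}=0$ for $y\le r$, and $\bar h_{r,t}\ge0$ for $r<t\le s$. So $W(F)=W(\delta_r)$, and for a sufficiently fine grid $r=t_0<\dots<t_n=s$,
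$$W(G)-W(F)=\sum_{i=1}^n\bar h_{t_{i-1},t_i}(p_i),\qquad p_1\ge\dots\ge p_n\ge0.$$

Suppose first that the cell distortions are convex on $(0,1)$. Let $d_i\in[-\infty,\infty)$ be the right derivative of $\bar h_{t_{i-1},t_i}$ at $0$. All partial sums of the $d_i$ are nonnegative, because $\bar h_{r,t_i}\ge0$. In particular, the $d_i$ are finite. The displayed sum is at least $\sum_id_ip_i$, which is nonnegative by summation by parts.

Suppose next that $V$ is spliced. If $\tau>r$, then $\bar h_{r,\min\{s,\tau\}}$ is nonnegative, while the functions $\bar h$ of all its subcells are nonpositive by (S1). So they all vanish. Cells right of $\tau$ contribute nonnegative amounts, and the claim follows again.

\medskip\noindent\emph{Step 3: restoring the extreme outcomes.}
Write $l_F=Q_0(F)$ and $r_F=Q_1(F)$, and similarly for $G$ and $H$. Then $l_H=\min\{l_F,l_G\}$ and $r_H=\max\{r_F,r_G\}$. Call $F$ \emph{good} if $f(l_H)\le f(l_F)$ and $g(r_H)\le g(r_F)$, and likewise for $G$.

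By Step 2 and its reflection, if one of $F,G$ is not good, its $W$-value is at most that of the other. Hence, if at least one is good, a good one attains $\max\{W(F),W(G)\}$. Step 1 then gives $V(H)\le\max\{V(F),V(G)\}$.

If neither is good, we may relabel so that
$$r_F<r_G,\qquad g(r_F)<g(r_G),\qquad l_F<l_G,\qquad f(l_F)>f(l_G).$$
Put $k=h_{l_F,l_G}$. Condition (E0) for $(r,s)=(r_F,r_G)$ gives $k(1)\ge k(0+)$. Condition (E1) for $(r,s)=(l_F,l_G)$ gives $k(0+)\ge k(1-)>k(1)$. So this case cannot occur.\qed

\subsection{Proofs of Theorem \ref{th:mon} and Corollary \ref{co:cpt}}

\begin{proof}[Proof of Theorem \ref{th:mon}]
Under (M1)--(M3), $V$ is spliced with $\xi=\tau=-\infty$, and (E1) is vacuous. If $h_{r,s}(0+)>0$, then $\Lambda(r)=0$ by (M1) and $r<\zeta$ by (M3). So (M2) and monotonicity give (E0), and Theorem \ref{th:main} applies.

Conversely, let $V$ be monotone and p-quasi-convex. It is spliced by Theorem \ref{th:main}; in the convex alternative, take $\xi=\tau=\zeta=-\infty$ and $\Lambda=0$. Let $\xi_0$ be the supremum of those $r$ such that $h_{x,y}$ is constant on $(0,1)$ for all $x<y\le r$. By (S1) and monotonicity, $\xi_0\ge\xi$. By (E0), $h_{x,y}(0+)=0$ whenever $x>\xi_0$.

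Replace $\Lambda$ by $\Lambda\id_{(\xi_0,\infty)}$ and $\zeta$ by $\max\{\zeta,\xi_0\}$. Then (M1)--(M3) follow from (S2), (S3) and monotonicity. Cells with an endpoint at $\xi_0$ are covered by continuity in outcomes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:cpt}]
A nonconvex increasing member of $\QCX$ vanishes on $[0,\beta)$ and is a positive constant on $(\beta,1)$, for some $\beta\in[0,1)$. For all $\theta>0$, its $\Gamma_\theta$ is positive on every neighborhood of $\beta$ in $[0,1]$.

Suppose that $C$ is p-quasi-convex. Corollary \ref{co:exact}, applied to the top three and the bottom three outcomes, gives $h_\pm\in\QCX$. The middle three outcomes show that $ah_+(p)+bh_-(q)$ is quasi-convex on $p\le q$, for some $a,b>0$. If $h_-$ is nonconvex with its jump at $\alpha$, Lemma \ref{lm:DK} gives $h_+=0$ on $[0,\alpha)$, and (ii) holds. If $h_-$ is convex and $h_+$ is nonconvex with its jump at $\beta$, the same lemma makes $h_-$ constant on $(\beta,1)$. Then $h_-=0$ on $[0,1)$, and (ii) holds with $\alpha=0$.

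For the converse, $F\mapsto F\circ v^{-1}$ preserves mixtures, so we may take $v$ to be the identity and use Theorem \ref{th:mon}. In case (i), take $\zeta=-\infty$ and $\Lambda=0$. In case (ii) with $h_+$ convex, take $\zeta=0$ and $\Lambda=\alpha$. Otherwise $h_+$ has its jump at some $\beta\ge\alpha$. Then take $\zeta=\infty$, with $\Lambda=\alpha$ on $(-\infty,0)$ and $\Lambda=\beta$ on $[0,\infty)$.
\end{proof}

\section{Conclusion}\label{sec:con}

For a single distortion function, the characterization of \cite{WW25} is stable at the optimal linear rate, and three outcomes are enough to detect the distance from their class (Theorem \ref{th:stab}). When the distortion varies with the outcome, convex and quantile behavior can be combined, and Theorems \ref{th:mon} and \ref{th:main} describe all such combinations under continuity in outcomes. We have not determined the best constant in Theorem \ref{th:stab} or proved a stable version of Theorem \ref{th:main}. We also do not classify general outcome-dependent distortions on a finite set of outcomes, where Example \ref{ex:log} shows that further quasi-convex functionals exist.

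\end{document}
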